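\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Link}{\overset{\leftrightarrow}{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem*{restated}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main result}
\newtheorem*{conventions}{Main conventions}

\title{First-return maps of the geodesic flow, computed on arcs of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

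\begin{document}
\maketitle

\begin{abstract}
Marty proved that the Birkhoff sections of a hyperbolic geodesic flow with a
given symmetric boundary have a common model, on which their first-return maps
are products of the same negative Dehn twists in different orders. We give a
short proof. The model is fixed in advance and cut into rectangles by arcs,
which we map to arcs of fibers of the unit tangent bundle. Each Dehn twist then
amounts to replacing some of these arcs by their complements.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

When a pseudo-Anosov flow has a global section, its sections correspond to the
integral points in the cone over a fibered face of the Thurston norm ball. Each
section has its own first-return map, and one would like to compare these maps.
Marty~\cite{Mar} did so for the geodesic flow of a hyperbolic surface~$S$, with
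the two lifts of each curve of a geodesic multi-curve~$\Gamma$ removed. We
write~$\Link\subset T^1S$ for the union of these lifts. The purpose of this
paper is to give a simpler proof of his theorem.

\begin{mainresult}[Marty]
There are a surface~$\Sigma_\Gamma$ and simple closed curves
$\gamma_1,\dots,\gamma_n$ on it with the following property. Every Birkhoff
section bounded by~$-\Link$ can be identified with~$\Sigma_\Gamma$ so that its
first-return map becomes, up to isotopy, the product of the negative Dehn twists
along $\gamma_1,\dots,\gamma_n$, each used once. The order of the product is
read explicitly from the section.
\end{mainresult}

We state this precisely as Theorem~\ref{thmA}, which contains Corollary~D
of~\cite{Mar}. Theorem~C of~\cite{Mar} is the special case given in
Corollary~\ref{corB}.

One section was understood earlier. If the faces of~$\Gamma$ admit a
checkerboard coloring, the vectors on~$\Gamma$ pointing to the black faces form
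the section of Birkhoff~\cite{Bir}. Its monodromy is a product of three
multi-twists by A'Campo~\cite{AC} and Ishikawa~\cite{Ish}, and of two antitwists
by Dehornoy and Liechti~\cite{DL}. For the other sections, the only proof we
know is Marty's. He deforms each section to an immersed ribbon graph, factors the
first-return map into partial return maps, corrects these by slides of ribbon
graphs, and reorders the resulting twists. He then compares two sections through
nine local configurations. Our proof needs none of these steps. In particular we
neither use nor reprove the intermediate Theorems~A and~B of~\cite{Mar}.

\paragraph{Birkhoff sections and coorientations.}
The surface~$S$ is closed and oriented. As in~\cite{Mar}, $\Gamma$ has only
transverse double points and is \textbf{filling}: its faces are discs.
A \textbf{Birkhoff section} is a compact surface~$\Sigma$ embedded in~$T^1S$,
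bounded by closed orbits, transverse to the flow in its interior, and met by
every orbit in bounded time. Its first-return map is denoted by~$r_\Sigma$.
The flow coorients, hence orients,~$\Sigma$. We say that~$\Sigma$ is
\textbf{bounded by~$-\Link$} if its boundary is~$\Link$, oriented against the
flow.

A \textbf{coorientation}~$\eta$ chooses a side of each edge of~$\Gamma$, and so
orients the dual graph. It is \textbf{Eulerian} if a small loop around any vertex
crosses two edges along~$\eta$ and two against it. It is \textbf{acyclic} if the
dual graph has no directed cycle. By the classification of Cossarini and
Dehornoy~\cite{CD}, each acyclic Eulerian~$\eta$ defines a Birkhoff
section~$\Sigma_\eta$ bounded by~$-\Link$, and up to isotopy there are no others.

\paragraph{The model and the order.}
A \textbf{coloring} paints the four corners at each vertex alternately black and
white. Nothing is required along edges, so a face may have corners of both
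colors, and colorings always exist. A \textbf{cell} is a vertex or a face
of~$\Gamma$. From a coloring alone we build a surface~$\Sigma_\Gamma$ and a
curve~$\gamma_x$ for each cell~$x$. Let~$T_x$ be the negative Dehn twist
along~$\gamma_x$.

To order the cells, first order the faces so that~$\eta$ always points to the
smaller one. Then insert each vertex so that, cyclically, it comes after its two
black faces and before its two white faces. We call such an order
\textbf{admissible}; Lemma~\ref{order} shows that there is one.

\begin{introtheorem}\label{thmA}
Fix a coloring. Let~$\eta$ be an acyclic Eulerian coorientation, $\Sigma$ a
Birkhoff section isotopic to~$\Sigma_\eta$, and $x_1<\dots<x_n$ an admissible
order for~$\eta$. There is an orientation-preserving homeomorphism
$g:\Sigma_\Gamma\to\Sigma$ such that $g^{-1}\circ r_\Sigma\circ g$ is isotopic to
$T_{x_n}\circ\dots\circ T_{x_1}$.
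\end{introtheorem}

Since the coloring does not depend on~$\eta$, this gives the main result. We may
also adapt the coloring to~$\eta$. Call a corner a \textbf{source} if~$\eta$
points out of it on both sides, and a \textbf{sink} if it points in on both.

\begin{introcorollary}\label{corB}
Let~$\eta$ be acyclic and Eulerian. There are explicit curves on~$\Sigma_\eta$,
one for each cell, such that~$r_{\Sigma_\eta}$ is isotopic to the product of the
negative Dehn twists along them, smallest cell first. One may use any total order
in which~$\eta$ points to smaller faces, and each vertex lies below the faces at
its source corners and above the faces at its other corners.
\end{introcorollary}

\paragraph{Idea of the proof.}
The surface~$\Sigma_\Gamma$ is cut into rectangles by one arc for each corner.
Both endpoints of this arc lie in the circle~$T^1_vS$ above the vertex, so there
are two ways of drawing it in that circle. We visit the cells in order, and at a
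cell~$x$ we switch from one way to the other at every corner of~$x$. The two ways
differ by a whole fiber, and~$\gamma_x$ is homotopic to a fiber. So the switch is
the Dehn twist~$T_x$. We compute only up to homotopy, in the infinite cyclic
cover, and never have to construct an intermediate section.

Visiting the faces in the order given by~$\eta$ is Marty's idea. In the
checkerboard case our gluing of rectangles is the classical one, see
\cite{DL,DO}, and Dehornoy and Liechti already follow arcs of fibers to compute
the monodromy. The idea of coloring each vertex separately and treating it as
one more face comes from dimer models. There, face curves on the conjugate
surface of a bipartite graph~\cite{GK} are ordered by a perfect
matching~\cite{FU}. No result about dimers is used. Apart from the
classification in~\cite{CD}, on which~\cite{Mar} also rests, we use only
classical facts about surfaces and open books.

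\section{The sections $\Sigma_\eta$ and the model $\Sigma_\Gamma$}

\begin{conventions}
We write $\Gamma_0,\Gamma_1,\Gamma_2$ for the sets of vertices, edges and faces.
The graph~$\Gamma$ is connected and $|\Gamma_1|=2|\Gamma_0|$. A half-edge at~$v$
is identified with the unit vector $h\in T^1_vS$ along it, which is a point
of~$\Link$. The corner $(h,h')$ goes counterclockwise from~$h$ to the next
half-edge~$h'$. It is incident to two cells, its vertex and its face. A coloring
is fixed. For a given half-edge, $b$ and~$w$ denote the black and white corners
that it separates, and $f_b$, $f_w$ their faces.

Paths are concatenated from left to right. The sign~$\simeq$ means homotopy
relative to the endpoints for paths, and relative to the boundary for maps.
A negative Dehn twist turns to the left.
\end{conventions}

\subsection{The sections $\Sigma_\eta$}

The unit vectors based on an edge and pointing to a given side form a closed
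rectangle in~$T^1S$, two sides of which lie in~$\Link$. For~$\eta$ Eulerian, let
$\hat\Sigma_\eta$ be the union of the rectangles on the sides chosen by~$\eta$,
cooriented by the flow. Counting crossings with signs defines a class
$[\eta]\in H^1(S,\Z)$. For $a\in H_1(S,\Z)$, let~$\|a\|$ be the least number of
crossings with~$\Gamma$ of a generic multi-curve representing~$a$.

\begin{theorem}[Cossarini--Dehornoy~\cite{CD}]\label{classification}
The complex~$\hat\Sigma_\eta$ can be smoothed near the fibers of the vertices
into a surface~$\Sigma_\eta$ with boundary~$-\Link$ and Euler characteristic
$-2|\Gamma_0|$. If
\begin{equation}\tag{$*$}
[\eta](a)<\|a\|\qquad\text{for all nonzero }a\in H_1(S,\Z),
\end{equation}
then~$\Sigma_\eta$ is a Birkhoff section. Every Birkhoff section bounded
by~$-\Link$ is isotopic, relative to its boundary, to~$\Sigma_\eta$ for some
Eulerian~$\eta$ satisfying~$(*)$.
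\end{theorem}

Condition~$(*)$ is equivalent to acyclicity. Indeed, a directed cycle with $N>0$
edges represents a class~$a$ with $[\eta](a)=N\geq\|a\|$. Conversely, if
$a\neq0$ violates~$(*)$, a minimal representative of~$a$ crosses~$\Gamma$ only
along~$\eta$. It does cross~$\Gamma$, as the faces are discs, so it yields a
directed cycle.

From now on we assume that an acyclic Eulerian coorientation exists, since
otherwise there is nothing to prove. The dual graph then has no loop, so every
edge separates two distinct faces. We write~$r_e(f)$ for the rectangle of vectors
on the edge~$e$ that point to the side of the face~$f$.

\subsection{Construction of $\Sigma_\Gamma$}

For an edge~$e$, let~$R_e$ be the set of vectors tangent to~$e$ of norm at
most~$1$. (If~$e$ is a loop, we keep its two extremities distinct.) This is a
rectangle whose long sides are the two arcs of~$\Link$ above~$e$. Its
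\textbf{end} at a half-edge~$h$ is the segment~$\eps_h$ running from~$h$
to~$-h$.

\begin{definition}
The surface~$\Sigma_\Gamma$ is obtained from the rectangles~$R_e$ by gluing, for
each corner $c=(h,h')$, one half of~$\eps_h$ to one half of~$\eps_{h'}$:
\[
th\sim(1-t)h'\ \text{ if $c$ is black},\qquad
-th\sim-(1-t)h'\ \text{ if $c$ is white}\qquad(0\le t\le1).
\]
The glued arc is denoted by~$a_c$. We orient it from~$p_c$ to~$q_c$, where
$(p_c,q_c)=(h,h')$ if~$c$ is black and $(p_c,q_c)=(-h',-h)$ if~$c$ is white.
\end{definition}

Each half is glued once, and~$\eps_h$ consists of~$a_b$ followed by~$a_w$, up to
their orientations. The endpoints of the halves are identified in threes: a
vector~$h$ in~$\eps_h$, the same vector in~$\eps_{-h}$, and the midpoint of a
third end. So~$\Sigma_\Gamma$ is a connected surface, and the long sides join
exactly as they do in~$\Link$. Orient each~$R_e$ so that its long sides run
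against the flow. Then every~$\eps_h$ has the boundary orientation, and the
gluings reverse it. Hence~$\Sigma_\Gamma$ is oriented, with
\[
\partial\Sigma_\Gamma=-\Link,\qquad
\chi(\Sigma_\Gamma)=|\Gamma_1|-4|\Gamma_0|=-2|\Gamma_0|.
\]

\subsection{The curves $\gamma_x$}

For a vertex~$v$, let~$A_v$ be the union of thin collars of the four ends at~$v$.
For a face~$f$, let~$A_f$ be obtained by gluing the rectangles~$R_e$ of the sides
of~$f$ along the arcs~$a_c$ of the corners of~$f$. Each~$A_x$ is an annulus whose
interior embeds in~$\Sigma_\Gamma$. The arcs~$a_c$ with~$c$ incident to~$x$ join
its two boundary components, and the other arcs miss its interior.
We define~$\gamma_x$ to be the core of~$A_x$, and we take~$T_x$ supported in the
interior of~$A_x$.

\begin{lemma}\label{twist}
If~$c$ is not incident to~$x$, then~$T_x$ fixes~$a_c$. Otherwise
$T_x(a_c)\simeq\beta\,a_c$, where~$\beta$ is the following loop based at~$p_c$.
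\begin{itemize}
\item If~$x$ is a vertex, then $\beta=\eps_{p_c}\,\eps_{-p_c}$.
\item If~$x$ is a face, then~$\beta$ follows the arcs of~$\Link$ that run
counterclockwise around~$x$. At each corner $(h,h')$ of~$x$, it passes from~$-h'$
to~$h$ along the arc~$a_{c'}$ of an adjacent corner~$c'$ at the same vertex.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear. By the definition of a left twist, we can take
for~$\beta$ the component of~$\partial A_x$ through~$p_c$, traversed against the
boundary orientation, that is, along the flow.

For a vertex, this component leaves~$p_c$, crosses the collar of~$\eps_{p_c}$,
passes through~$-p_c$, and comes back across the collar of~$\eps_{-p_c}$.

For a face, $\partial A_x$ consists of the long sides and of the halves not glued
in~$A_x$. The counterclockwise long side reaches the corner $(h,h')$ at~$-h'$.
If the corner is black, the boundary continues along the free half
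of~$\eps_{h'}$ to its midpoint, which is identified with~$h$. If it is white,
$-h'$ is identified with the midpoint of~$\eps_h$, and the boundary continues
along the free half of~$\eps_h$ to~$h$. In both cases it passes through the
initial point of the arc of that corner.
\end{proof}

\section{Admissible orders and projections to the section}

We now fix an acyclic Eulerian coorientation~$\eta$ and a Birkhoff
section~$\Sigma$ isotopic to~$\Sigma_\eta$.

\subsection{Admissible orders}

\begin{definition}
A total order on $\Gamma_0\cup\Gamma_2$ is \textbf{admissible} for~$\eta$ if
\begin{enumerate}
\item[(i)] across every edge, $\eta$ points from the larger face to the smaller
one;
\item[(ii)] for every half-edge at a vertex~$v$, the triple $(f_b,v,f_w)$ is
increasing up to a cyclic permutation.
\end{enumerate}
\end{definition}

\begin{lemma}\label{order}
Admissible orders exist.
\end{lemma}

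\begin{proof}
By acyclicity the faces can be ordered as in~(i). List the colors of the corners
at~$v$ by increasing face. They do not alternate, for otherwise three of the four
half-edges would be cooriented the same way around~$v$. So the list is one of the
following four words, and we insert~$v$ at the indicated place:
\[
b\,b\,\mathbf{v}\,w\,w,\qquad w\,b\,b\,\mathbf{v}\,w,\qquad
w\,w\,b\,b\,\mathbf{v},\qquad b\,\mathbf{v}\,w\,w\,b.\qedhere
\]
\end{proof}

Fix an admissible order $x_1<\dots<x_n$, and extend it periodically by
$x_{i+n}=x_i$. We call $i\in\Z$ a \textbf{date} of the cell~$x_i$. By~(ii), the
dates of $f_b$, $v$ and~$f_w$ follow one another in this cyclic order.

\subsection{Projection of the faces}

A Birkhoff section is a page of an open book with binding its boundary (see the
introduction of~\cite{CD}). So there is a homeomorphism~$\psi$ of~$\Sigma$, equal
to the identity near the boundary and isotopic to~$r_\Sigma$ on the interior,
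such that~$T^1S$ is obtained from $\Sigma\times[0,1]$ by identifying $(z,1)$ with
$(\psi(z),0)$ and collapsing $\partial\Sigma\times[0,1]$ onto~$\partial\Sigma$.
Here the flow crosses~$\Sigma$ in the direction of the second factor.

The manifold $M=T^1S\setminus\Link$ has the infinite cyclic cover
$\inte\Sigma\times\R$, with deck transformation
$\delta(z,t)=(\psi^{-1}(z),t+1)$. The projection $\rho(z,t)=z$ satisfies
$\rho\circ\delta=\psi^{-1}\circ\rho$. Since~$\psi$ is the identity near the
boundary, if points of~$M$ tend to $p\in\Link$, then the images under~$\rho$ of
arbitrary lifts tend to~$p$.

View a face~$f$ as a compact polygon mapped to~$S$, and let~$V_f$ be the solid
torus of unit vectors over this polygon. It contains both rectangles over each
side of~$f$, and a copy of~$T^1_vS$ over each corner. When we discuss a corner,
we always use the copy over that corner.

\begin{lemma}\label{faces}
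There are continuous maps $F_i:V_{x_i}\to\Sigma$, one for each date~$i$ of a
face, such that:
\begin{enumerate}
\item[(1)] $F_i$ is the identity on~$\Link$, and $F_{i+n}=\psi^{-1}\circ F_i$;
\item[(2)] if an edge~$e$ separates~$f$ and~$f'$, $k$ is a date of~$f$, and~$l$
is the first date of~$f'$ after~$k$, then $F_k=F_l$ on~$r_e(f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A loop in~$M$ has the same algebraic intersection with~$\Sigma$ as
with~$\hat\Sigma_\eta$. Join a base point to $y\in M\setminus\hat\Sigma_\eta$ by
a path, lift it from a fixed lift of the base point, and apply~$\delta^{-N}$ to
the endpoint, where~$N$ is the intersection of the path with~$\hat\Sigma_\eta$.
The result~$\lambda(y)$ does not depend on the path. Thus~$\lambda$ is a section
of the cover over $M\setminus\hat\Sigma_\eta$. If a path from~$y$ to~$y'$ crosses
$\hat\Sigma_\eta$ once, positively, its lift from~$\lambda(y)$ ends
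at~$\delta\lambda(y')$.

For a face $f=x_i$ with $1\le i\le n$, the section~$\lambda$ is defined on the
interior of~$V_f$. It extends to a lift of $V_f\setminus\Link$, because this
space has the same fundamental group. Compose with~$\rho$ and extend by the
identity on~$\Link$ to obtain~$F_i$. Define the other maps by~(1).

It suffices to check~(2) for $1\le k\le n$, and by continuity on the interior
of~$r_e(f')$. If~$\eta$ points to~$f$, this interior misses~$\hat\Sigma_\eta$,
and $k<l\le n$ by~(i). Both maps are then $\rho\circ\lambda$. If~$\eta$ points
to~$f'$, we cross~$\hat\Sigma_\eta$ positively when going from~$V_f$ to~$V_{f'}$
through~$r_e(f')$, and $1\le l-n<k$ by~(i). Then
$F_k=\psi^{-1}\circ F_{l-n}=F_l$ on this rectangle.
\end{proof}

\subsection{Projection of the vertices}

For a corner~$c$ at~$v$, let~$c^+$ and~$c^-$ be the counterclockwise and
clockwise arcs of the circle $V_v=T^1_vS$ from~$p_c$ to~$q_c$. One is a
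\textbf{short} arc~$s_c$, made of one of the four quarters cut out by~$\Link$.
The other is a \textbf{long} arc~$\ell_c$, made of the other three:
\[
b^+=s_b,\quad b^-=\ell_b\quad\text{($b$ black)},\qquad\qquad
w^+=\ell_w,\quad w^-=s_w\quad\text{($w$ white)}.
\]
For a half-edge~$h$, let~$H_h$ be the half-circle between~$h$ and~$-h$ that
points to the white side. Number the half-edges counterclockwise, and write
$\langle h,h'\rangle$ for the counterclockwise arc from~$h$ to~$h'$. The whole
local picture is then:
\[
\begin{array}{c|cccc}
c=(h,h')&(h_0,h_1)&(h_1,h_2)&(h_2,h_3)&(h_3,h_0)\\ \hline
\text{color}&\text{black}&\text{white}&\text{black}&\text{white}\\
p_c,\,q_c&h_0,\,h_1&h_0,\,h_3&h_2,\,h_3&h_2,\,h_1\\
s_c&\langle h_0,h_1\rangle&\langle h_3,h_0\rangle&
    \langle h_2,h_3\rangle&\langle h_1,h_2\rangle\\
H_h&\langle h_2,h_0\rangle&\langle h_1,h_3\rangle&
    \langle h_0,h_2\rangle&\langle h_3,h_1\rangle
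\end{array}
\]
We read two facts from it. At any half-edge, the half-circle pointing to the
black side is $s_b\cup s_w$. At any corner $c=(h,h')$, we have
$\ell_c=H_h\cup H_{h'}$.

\begin{lemma}\label{vertices}
For each date~$m$ of a vertex~$v$ there is a continuous map $F_m:V_v\to\Sigma$,
such that~(1) still holds, with the following property. Given a half-edge
at~$v$, let~$k$ be the last date of~$f_b$ before~$m$, and~$l$ the first date
of~$f_w$ after~$m$. Then
\begin{equation}\tag{3}
F_k=F_m\ \text{ on }\ell_b,\qquad
F_m=F_l\ \text{ on }\ell_w,\qquad
F_l=F_{k+n}\ \text{ on }s_b\cup s_w.
\end{equation}
\end{lemma}

\begin{proof}
By~(ii) we have $k<m<l<k+n$. So~(2) gives $F_k=F_l$ on~$H_h$, where~$h$ is the
half-edge, and $F_l=F_{k+n}$ on the opposite half-circle $s_b\cup s_w$.
Define~$F_m$ on~$H_h$ to be $F_k=F_l$.

For two half-edges bounding a corner~$c$, the two definitions are restrictions of
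a single map, namely~$F_k$ if~$c$ is black and~$F_l$ if~$c$ is white. For two
opposite half-edges, the half-circles meet only in~$\Link$. So~$F_m$ is well
defined, and the first two equalities follow from $\ell_c=H_h\cup H_{h'}$.
\end{proof}

\section{Explicit first-return map}

\subsection{Maps from the model to the section}

For each $i\in\Z$ we construct a map $j_i:\Sigma_\Gamma\to\Sigma$. On the
boundary it is the identity of~$\Link$. For a corner~$c$ with vertex~$v$ and
face~$f$, let~$d$ be the last date~$\le i$ of~$v$ or~$f$, and set
\begin{equation}\tag{4}
j_i(a_c)=F_d(c^+)\ \text{ if }x_d=v,\qquad
j_i(a_c)=F_d(c^-)\ \text{ if }x_d=f.
\end{equation}
Take a half-edge and dates $k<m<l<k+n$ as in Lemma~\ref{vertices}. Since
$s_w\subset\ell_b$ and $s_b\subset\ell_w$, the equalities~(3) and their
translates by~$n$ give the following table. In each row, both arcs can be
obtained with either of the two maps shown.
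\begin{equation}\tag{5}
\begin{array}{c|cc|c}
&a_b\text{ goes to}&a_w\text{ goes to}&\text{mapped by}\\ \hline
k\le i<m&\ell_b&s_w&F_k\text{ or }F_m\\
m\le i<l&s_b&\ell_w&F_m\text{ or }F_l\\
l\le i<k+n&s_b&s_w&F_l\text{ or }F_{k+n}
\end{array}
\end{equation}

\begin{lemma}\label{extension}
The map~$j_i$ extends to~$\Sigma_\Gamma$. Moreover, for $k\le i<l$ we have
$j_i(\eps_h)\simeq F_m(H_h)$, where~$H_h$ is run from~$h$ to~$-h$.
\end{lemma}

\begin{proof}
In the last row of~(5), the end~$\eps_h$ goes to the black half-circle
$s_b\cup s_w$. In the first two rows, one of its two quarters is replaced by the
complementary arc. The resulting path is homotopic in~$V_v$ to the other
half-circle~$H_h$. This proves the second claim.

Now take an edge~$e$. Let $d\le i<d'$ be the dates of its two faces that surround
$i$, and put $r=r_e(x_{d'})$. By~(2), $F_d=F_{d'}$ on~$r$. In each of the three
rows, we have just seen that~$j_i(\eps_h)$ is homotopic to the image under~$F_d$
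of the side of~$r$ at~$h$. This applies to both ends of~$e$, and the long sides
of~$R_e$ are the two other sides of~$r$. So $j_i(\partial R_e)$ is homotopic to
$F_d(\partial r)$, which is contractible, and~$j_i$ extends over~$R_e$.
\end{proof}

The arcs~$a_c$ cut~$\Sigma_\Gamma$ into discs, and $\pi_2(\Sigma)=0$. So a map
$\Sigma_\Gamma\to\Sigma$ that is the identity on~$\Link$ is determined, up
to~$\simeq$, by the homotopy classes of the images of these arcs. In particular,
(1) gives $j_n\simeq\psi^{-1}\circ j_0$.

\subsection{Each cell contributes one Dehn twist}

\begin{proposition}\label{step}
For every~$i$ we have $j_{i-1}\simeq j_i\circ T_{x_i}$.
\end{proposition}

\begin{proof}
Put $x=x_i$. If~$c$ is not incident to~$x$, then $j_{i-1}(a_c)=j_i(a_c)$
and~$T_x$ fixes~$a_c$. If~$c$ is incident to~$x$, then by Lemma~\ref{twist} we
must prove that
\begin{equation}\tag{6}
j_{i-1}(a_c)\simeq j_i(\beta)\,j_i(a_c).
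\end{equation}
Let~$\omega$ be the counterclockwise loop around the fiber through~$p_c$, so that
$c^+\simeq\omega\,c^-$.

\emph{Suppose that~$x$ is a vertex.} By~(5), $j_{i-1}(a_c)=F_i(c^-)$ and
$j_i(a_c)=F_i(c^+)$. By Lemma~\ref{extension},
$j_i(\beta)\simeq F_i(H_{p_c}H_{-p_c})$. In the numbering of the local picture,
$\pm p_c$ are~$h_0$ and~$h_2$, so both half-circles are run clockwise. Hence
$j_i(\beta)\simeq F_i(\omega^{-1})$, and~(6) follows.

\emph{Suppose that~$x$ is a face.} By~(5), $j_{i-1}(a_c)=F_i(c^+)$ and
$j_i(a_c)=F_i(c^-)$. The first and last rows of~(5) also show that
$j_i(a_{c'})=F_i(s_{c'})$ whenever~$c'$ is adjacent to a corner of~$x$ at the
same vertex. So~$j_i(\beta)$ is the image under~$F_i$ of the following loop
in~$V_x$: follow the unit tangent vector of the counterclockwise boundary of~$x$,
and at each corner turn from~$-h'$ to~$h$ the short way. By Hopf's Umlaufsatz,
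the tangent vector of a polygon makes one positive turn. This loop is therefore
homotopic to~$\omega$ in the solid torus~$V_x$. Hence
$j_i(\beta)\simeq F_i(\omega)$, and~(6) follows.
\end{proof}

\subsection{Reconstruction of the first-return map}

We need two classical facts about compact, connected, oriented surfaces with
nonempty boundary and negative Euler characteristic. By Nielsen's theorem, a map
between two such surfaces that induces an isomorphism of fundamental groups and
restricts to a homeomorphism between the boundaries is homotopic, relative to the
boundary, to a homeomorphism \cite[Theorem~13.1]{Hem}. By the theorem of Baer and
Epstein, homeomorphisms that are homotopic relative to the boundary are isotopic
relative to the boundary \cite[Sections~1.4 and~2.1]{FM}.

Since~$\psi$ is isotopic to~$r_\Sigma$ on the interior, the following form of
Theorem~\ref{thmA} implies the one in the introduction.

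\begin{restated}
The map~$j_0$ is homotopic, relative to the boundary, to a homeomorphism
$g:\Sigma_\Gamma\to\Sigma$. The homeomorphism $g^{-1}\circ\psi\circ g$ is
isotopic, relative to the boundary, to $T_{x_n}\circ\dots\circ T_{x_1}$.
\end{restated}

\begin{proof}
The page~$\Sigma$ is connected, as~$T^1S$ is. Both surfaces have oriented
boundary~$-\Link$, and~$j_0$ is the identity there. So~$j_0$ has degree one, and
is therefore surjective on fundamental groups. The two groups are free of the
same rank $1+2|\Gamma_0|$, so this surjection is an isomorphism. Nielsen's
theorem gives~$g$, which preserves the orientation. Applying
Proposition~\ref{step} for $i=1,\dots,n$, we get
\[
g\simeq j_0\simeq j_n\circ T_{x_n}\circ\dots\circ T_{x_1}
\simeq\psi^{-1}\circ g\circ T_{x_n}\circ\dots\circ T_{x_1}.
\]
The theorem of Baer and Epstein turns this homotopy into the required isotopy.
\end{proof}

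\begin{proof}[Proof of Corollary~\ref{corB}]
At each vertex, either~$\eta$ has two opposite sources and two sinks, or it has
one source and one sink opposite to it. Choose the coloring in which the sources
are white. An order as in the statement then reads $b\,b\,\mathbf{v}\,w\,w$ or
$w\,b\,b\,\mathbf{v}\,w$ at each vertex, so it is admissible. Apply
Theorem~\ref{thmA} to~$\Sigma_\eta$ and take the curves~$g(\gamma_x)$.

These are homotopic to the curves~$j_0(\gamma_x)$, which~(4) makes explicit and
independent of the chosen order. Namely, $j_0$ sends~$a_c$ to the short
arc~$s_c$, except at the sink corner of a vertex with a single sink, where it
uses the long arc~$\ell_c$. The rectangle used to extend~$j_0$ over~$R_e$ in
Lemma~\ref{extension} is the rectangle of~$\hat\Sigma_\eta$ above~$e$.
\end{proof}

\end{document}
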